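\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vol}{{\cal V}}

\begin{document}

\title{\bf Electroweak Symmetry Breaking from \\ [2mm]
Any Number of Compact Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kaluza-Klein modes of the gluons may cause quarks localized on a 3-brane
to condense, but it has remained unclear which compact spaces allow this.
I settle the question in the ladder approximation, keeping the momentum
dependence of the whole tower. Any number of extra dimensions, with any
topology, is sufficient for a large enough cutoff.
For non-negative Ricci curvature I give thresholds in terms of zeros of Bessel
functions, and show that they are nearly optimal on tori. One of them holds
whatever the interaction is at distances below the cutoff length.
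For attractive interactions I prove that the nonlinear gap equation has a
solution exactly above the critical point, and that the transition is
continuous. With one-loop power-law running in the bulk, condensation at an
orbifold fixed point persists for one to four extra dimensions.
\end{abstract}

\newpage

It was pointed out by Dobrescu \cite{dob} that the four-quark interactions
needed for a composite Higgs doublet \cite{seesaw} are generated by QCD
itself if the gluons propagate in $\delta$ compact dimensions. He placed the
quarks at an orbifold fixed point and replaced the Kaluza-Klein (KK) gluons by
a contact operator of strength $c\,g_s^2/M_1^2$, where $M_1$ is the lightest
KK mass. Comparing $c$ with the critical value of the Nambu--Jona-Lasinio
(NJL) model cut off at $M_1$, he found that $\delta = 4$ is sufficient for
electroweak symmetry breaking (EWSB), that $\delta = 1$ is most likely not,
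and that a second order transition lies in between. The dimension and topology
that are actually required were left open.

Later studies point in different directions. The model of ref.~\cite{cdh}
takes $\delta \gtrsim 3$. Abe, Fukazawa and Inagaki \cite{afi} solved
numerically the ladder gap equation of a five-dimensional abelian theory with
up to 20 KK modes. They observed a continuous transition, at a coupling which
decreases as modes are added. For QCD with a running coupling and a cutoff
equal to the compactification scale, Abe and Inagaki \cite{ai} found a large
condensate in flat space only for $\delta \ge 3$. Fukano and Yamawaki
\cite{fy} included the running in the contact approximation, and concluded
that a top quark on a 3-brane does not condense on the orbifolds
$T^\delta/Z_2^{\delta/2}$ even for $\delta = 4$. (Quarks that propagate in the
bulk pose a different problem \cite{acdh,hty,ghty}.) Each of these results
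refers to a particular space and a particular cutoff prescription.

One would like to have a criterion that covers all spaces at once, and that
cannot be undone by the unknown physics at the fundamental scale $M_*$.
In this letter I derive such a criterion, together with its converse on tori.
It shows that neither the dimension nor the topology is an obstacle to EWSB,
and this conclusion survives the bulk running at orbifold fixed points for
all $\delta \le 4$.

I work in the ladder approximation, in the nonlocal gauge in which the quark
wave function is not renormalized \cite{nonlocal}. All statements below refer
to this approximation, and within it they are proved. Several tools are
borrowed. The nonlocal gauge has been applied to bulk quarks \cite{ghty} and
to lower-dimensional branes \cite{ggm}. The linearized gap equation was written
as a Schr\"odinger equation in ref.~\cite{gssw}, and bilocal composite fields
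are used in refs.~\cite{ahjk,hill}. Existence theorems for gap equations are
available for kernels that are positive in momentum space \cite{mn,roberts}.
A cutoff in position space does not preserve that property, so I give a
different proof.

The first task is to sum the tower. Let the compact space be connected, with
volume $\Vol$, and let the quarks be located at the point $y_0$. They couple to
the gluon polarizations along the brane, which are expanded in the normalized
eigenfunctions $f_n$ of the Laplacian, with eigenvalues $M_n^2$. The squared
coupling of the $n$th mode is $g_s^2 w_n$, where $w_n = \Vol\,|f_n(y_0)|^2$.
The geometry therefore enters only through
\be
\Theta(t) = \sum_n w_n\, e^{-t M_n^2} ~,
\ee
which is $\Vol$ times the heat kernel at $y_0$. The Euclidean gluon propagator
between two points on the brane at distance $r = |x|$, including the couplings,
is
\be
D_{\mu\nu}(x) = G(r)\,\delta_{\mu\nu} + \partial_\mu\partial_\nu h(r) ~,
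\qquad
G(r) = g_s^2 \int_0^\infty \frac{dt}{(4\pi t)^2}\, e^{-r^2/4t}\,\Theta(t) ~,
\label{G}
\ee
where $h$ specifies the gauge. For the moment $\alpha_s = g_s^2/4\pi$ is held
fixed at its value at the compactification scale. In particular, the ordinary
QCD condensate is ignored.

The nonlocal gauge is very simple in position space. With $C_F = 4/3$, define
\be
V(r) = -6\,C_F\, r^2 \int_r^\infty \frac{d\rho}{\rho^2}\, G'(\rho) ~,
\label{V}
\ee
and choose $h' = r(a - G)$, where $a = V/6C_F$. Since $a' = 2a/r + G'$, one
finds
\be
D_{\mu\nu}(x) = \frac{V(r)}{6C_F}
\left(\delta_{\mu\nu} + 2\,\frac{x_\mu x_\nu}{r^2}\right) ~.
\ee
The quark propagator has the form $S(x) = (\gamma\cdot x)\,\sigma(r) + \chi(r)$,
and its ladder self-energy is $C_F D_{\mu\nu}\gamma_\mu S\gamma_\nu$. The first
term of $S$ drops out, because
$\gamma_\mu(\gamma\cdot x)\gamma_\mu = -2\,\gamma\cdot x$, and the second
gives $V\chi$. Hence $S^{-1}(p) = i\gamma\cdot p + \Sigma(p)$, and the full gap
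equation is
\be
\Sigma(p) = \int d^4x\, e^{-ipx}\, V\chi ~, \qquad
\chi(x) = \int_p e^{ipx}\,\frac{\Sigma(p)}{p^2 + \Sigma(p)^2} ~,
\label{gap}
\ee
with $\int_p \equiv \int d^4p/(2\pi)^4$. A nonzero $\Sigma$ joins the
left-handed doublets to the right-handed singlets, and so implies EWSB.

Inserting eq.~(\ref{G}) in eq.~(\ref{V}) and setting $z = r^2/4t$ gives
\be
r^2 V(r) = U_0 \int_0^\infty dz\, P(z)\,
\Theta\!\left(\frac{r^2}{4z}\right) ~, \qquad
U_0 = \frac{3C_F\alpha_s}{\pi} ~.
\label{master}
\ee
Here $P(z) = 2z\int_z^\infty e^{-z'}dz'/z'$ is a probability density, with
moments
\be
\int_0^\infty dz\, P(z)\, z^q = \frac{2\,\Gamma(2+q)}{2+q} ~, \qquad q > -2 ~.
\label{moments}
\ee
As a check, the massive modes contribute $4C_F g_s^2 c/M_1^2$ to
$\int d^4x\, V$, where $c = \sum_{n \neq 0} w_n M_1^2/M_n^2$. Shrinking $V$ to
a point and cutting off the quark loop at $M_1$ then gives
$c_{\rm crit} = \pi/(C_F\alpha_s)$, which at large $N_c$ is the value used in
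ref.~\cite{dob}.

The KK description fails below some distance $\ell$, of order $1/M_*$. Note
that $V(r)$ depends on $G$ only at distances larger than $r$. Thus, however the
propagator is modified at $r < \ell$, eq.~(\ref{master}) remains exact for
$r \ge \ell$. The unknown physics is represented by the values of $V$ at
$r < \ell$, which I call the core and take to be bounded. The core is
attractive, $V \ge 0$, whenever the modified $G$ is non-increasing.

The second variation of the effective potential \cite{cjt} about the symmetric
propagator is $2N_c\int d^4x\,(|\nabla\chi|^2 - V\chi^2)$ for each flavor. The
symmetric vacuum is therefore unstable when
\be
\lambda \equiv \sup_\chi \,
\frac{\int d^4x\, V\chi^2}{\int d^4x\, |\nabla\chi|^2}
\label{lambda}
\ee
exceeds one. The supremum is over real radial functions that vanish at
infinity. In terms of $\xi = \ln r$ and $\psi = r\chi$,
\be
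\int d^4x \left(|\nabla\chi|^2 - V\chi^2\right) = 2\pi^2 \int d\xi
\left[ \left(\frac{d\psi}{d\xi}\right)^{\!2} + (1 - r^2V)\,\psi^2 \right] ~.
\label{form}
\ee
This gives Hardy's inequality, $\int \chi^2/r^2 \le \int|\nabla\chi|^2$, so
$\lambda$ is finite.

The linear criterion $\lambda > 1$ does not by itself produce a broken vacuum,
nor does it exclude a first order transition. I now show that for $V \ge 0$ it
determines the phase completely. Write $\Sigma$ as the Fourier transform of
$\sqrt{V}\phi$, with $\phi$ real, radial and square integrable, and set
$u = \Sigma^2/p^2$. The bilocal version of the NJL potential is $2N_c E$, where
\be
E[\phi] = \|\phi\|^2 - \int_p \ln (1 + u) ~.
\ee
Its stationary points obey $\phi = \sqrt{V}\chi$. They are the solutions of
eq.~(\ref{gap}) with finite interaction energy $\int V\chi^2$, which are the
only ones I consider. If $V_m = \sup V$, then
\be
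\int_p \Sigma^2 \le V_m \|\phi\|^2 ~, \qquad
\int_p u \le \lambda\, \|\phi\|^2 ~.
\label{norms}
\ee
The constant $\lambda$ is optimal here, because eq.~(\ref{lambda}) is the
squared norm of the adjoint of the map $\phi \mapsto \Sigma/|p|$.

For any solution, Parseval's identity gives $\|\phi\|^2 = \int_p u/(1+u)$, so
that
\be
I \equiv \int_p \frac{u^2}{1+u} = \int_p u - \|\phi\|^2
\le (\lambda - 1)\,\|\phi\|^2 ~.
\ee
Thus $\Sigma = 0$ is the only solution for $\lambda \le 1$. For $\lambda > 1$,
split the integral of $u/(1+u)$ at $p^2 = 2V_m$. The outer part is at most
$\|\phi\|^2/2$, by eq.~(\ref{norms}). The inner region has measure
$V_m^2/8\pi^2$, so by the Cauchy-Schwarz inequality it contributes at most
$V_m\sqrt{I}/(\sqrt{8}\,\pi)$. It follows that every solution satisfies
\be
\|\phi\|^2 \le \frac{V_m^2}{2\pi^2}\,(\lambda - 1) ~, \qquad
\int_p \Sigma^2 \le \frac{V_m^3}{2\pi^2}\,(\lambda - 1) ~.
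\label{continuous}
\ee

To see that a nonzero solution exists for $\lambda > 1$, make the same split in
$E$, using $\ln(1+u) \le u$ outside and $\ln(1+u) \le \sqrt{u}$ inside. The
result is
\be
E[\phi] \ge \frac{1}{2}\,\|\phi\|^2 - \frac{V_m}{\sqrt{8}\,\pi}\,\|\phi\| ~.
\ee
A minimizing sequence is therefore bounded, and has a weakly convergent
subsequence. The integral of the logarithm converges along it, for the
following reason. The region $|p| > Q$ contributes at most
$V_m\|\phi\|^2/Q^2$, which is uniformly small at large $Q$. On $|p| < Q$ the
functions $\Sigma$ converge in $L^2$: the map from $\phi$ to $\Sigma$ on this
ball is Hilbert-Schmidt if $V$ is truncated at large $r$, and hence compact,
since $V \to 0$. This is sufficient, because $\ln(1+v^2)$ is Lipschitz in $v$
and $1/|p|$ is locally square integrable. The norm cannot increase in a weak
limit, so the minimum of $E$ is attained. Finally, by monotone convergence,
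$E[\epsilon\phi]/\epsilon^2 \to \|\phi\|^2 - \int_p u$ as $\epsilon \to 0$,
and this is negative for some $\phi$ when $\lambda > 1$. The minimum thus lies
below the symmetric vacuum, and has $\Sigma \neq 0$.

By Hardy's inequality, a change $\Delta V$ shifts $\lambda$ by at most
$\sup r^2|\Delta V|$. On a rectangular torus with a fixed core,
eq.~(\ref{master}) then makes $\lambda$ a continuous, non-decreasing function
of each radius. According to eq.~(\ref{continuous}), the condensate vanishes
continuously as the radii approach the surface $\lambda = 1$. This proves the
second order transition anticipated in ref.~\cite{dob}.

It remains to find out when $\lambda > 1$. Suppose that $r^2V \ge 1 + k^2$ on
an interval of $\xi$ of length $L$. Then $\lambda > 1$ if
\be
L > \frac{\pi}{k} \quad \mbox{(any $V$ elsewhere)} ~, \qquad \mbox{or} \qquad
L > \frac{2}{k}\arctan\frac{1}{k} \quad (V \ge 0) ~.
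\label{interval}
\ee
In the first case take for $\psi$ half a period of a sine on the interval, and
zero outside. In the second it is enough to treat $L < \pi/k$. Take
$\psi = \cos k(\xi - \xi_c)$, with $\xi_c$ the midpoint, and continue it by
decaying exponentials $e^{\pm\xi}$. The integral on the right of
eq.~(\ref{form}) is then at most
$2\cos^2(kL/2)\,[1 - k\tan(kL/2)]$, which is negative.

The expression (\ref{master}) increases to $U_0\sum_n w_n$ as $r \to 0$. If
$\sum_n w_n \le 1/U_0$, as may happen for a truncated tower, there is no
condensate for any KK masses, unless the core enhances the interaction. For a
single massless gluon this is the familiar bound $C_F\alpha_s \le \pi/3$. If
instead $\sum_n w_n > 1/U_0$, eq.~(\ref{interval}) shows that the symmetric
vacuum is unstable for all sufficiently small $\ell$, whatever the core. For
the full tower of any compact manifold or orbifold the sum is infinite, because
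the heat kernel diverges as $t \to 0$. Hence EWSB is possible for every
$\delta \ge 1$ and every topology. The convergence of $c$ for $\delta = 1$ is
misleading: the instability develops at $r \ll 1/M_1$, a region which is
discarded when the quark loop is cut off at $M_1$.

The required $\ell$ can be given explicitly. Let the compact space be a closed
manifold of non-negative Ricci curvature, or its quotient by a finite group of
isometries, and let $s$ be the order of the subgroup that fixes $y_0$. This
class includes tori, spheres, Calabi-Yau manifolds and their orbifolds. By the
theorem of Cheeger and Yau \cite{cy}, the heat kernel of such a manifold at
coincident points is at least $(4\pi t)^{-\delta/2}$. The kernel on the
quotient is a sum of positive images, $s$ of which are at coincident points.
Therefore
\be
\Theta(t) \ge \Theta_0(t) \equiv s\,\Vol\,(4\pi t)^{-\delta/2} ~.
\label{lower}
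\ee
Define $W_v(r) = v\,\ell^\delta/r^{2+\delta}$. Eqs.~(\ref{master}) and
(\ref{moments}) give $V \ge W_b$ for $r \ge \ell$, where
\be
b = \frac{4\,\Gamma(2 + \delta/2)}{4 + \delta}\;
\frac{U_0\, s\,\Vol}{(\sqrt{\pi}\,\ell)^{\delta}} ~.
\label{b}
\ee

The equation $-\nabla^2\chi = W_v\chi$ is a standard singular potential problem
\cite{singular}. Its decaying solution is
\be
\chi_v = \tau^\nu J_\nu(\tau) ~, \qquad
\tau = \nu\sqrt{v}\left(\frac{\ell}{r}\right)^{\!\delta/2} ~, \qquad
\nu = \frac{2}{\delta} ~,
\ee
which falls as $1/r^2$ and obeys $d\chi_v/d\tau = \tau^\nu J_{\nu-1}(\tau)$.
Let $j_\nu$ be the first positive zero of $J_\nu$, and set
\be
b_2 = \left(\frac{j_{\nu-1}}{\nu}\right)^{\!2} ~, \qquad
b_3 = \left(\frac{j_{\nu}}{\nu}\right)^{\!2} ~.
\ee
For $v = b_2$ the derivative of $\chi_v$ vanishes at $r = \ell$, and I continue
$\chi_v$ into the core as a constant. For $v = b_3$ the function itself
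vanishes there, and I continue it by zero. In both cases an integration by
parts gives $\int|\nabla\chi|^2 = \int_{r > \ell} W_v\chi^2$. Thus
$\lambda \ge b/b_2$ if the core is attractive, and $\lambda \ge b/b_3$ always.
This is the main result:
\be
\begin{array}{lcl}
b > b_2 & \Longrightarrow &
\mbox{the quarks condense, for every core with $V \ge 0$;} \\ [1mm]
b > b_3 & \Longrightarrow &
\mbox{the symmetric vacuum is unstable, for every core.}
\end{array}
\label{main}
\ee
The second trial function vanishes for $r \le \ell$. Consequently, local
four-quark operators generated at $M_*$ cannot remove the instability either,
whatever their sign and size.

These thresholds are close to the best possible. Consider a torus with
$\delta \le 6$ equal radii $R$, or an orbifold of it with $y_0$ fixed by the
whole group. In both cases $s\Vol = (2\pi R)^\delta$. With
$\eta = R\sqrt{\pi/t}$ one has $\Theta_0 = \eta^\delta$ and
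$\Theta = \vartheta(\eta)^\delta$, where
$\vartheta(\eta) = \sum_{n \in \mathbb{Z}} e^{-\pi n^2/\eta^2}
= \eta\,\vartheta(1/\eta)$. For $y \ge 1$,
$\vartheta(1/y) - 1 \le 0.087\, e^{-\pi(y^2-1)}$, and by convexity
\be
\vartheta(1/y)^\delta - 1 \le (1.087^6 - 1)\, e^{-\pi(y^2-1)}
\le y^{-2\pi} \le y^{-\delta} ~.
\ee
Taking $y = \eta$ or $y = 1/\eta$, whichever is larger, gives
\be
\Theta \le \Theta_0 + 1 ~, \qquad \mbox{so that} \qquad
V \le W_b + \frac{U_0}{r^2} \quad (r \ge \ell) ~.
\label{upper}
\ee

For $v < b_3$ the function $\chi_v$ is positive on $r \ge \ell$. Continue it
into the core as a positive function with continuous derivative, and define
$W = -\nabla^2\chi_v/\chi_v$ everywhere. The identity
\be
\int d^4x \left(|\nabla\chi|^2 - W\chi^2\right)
= \int d^4x\, \chi_v^2\, \left|\nabla(\chi/\chi_v)\right|^2 \ge 0 ~,
\ee
together with Hardy's inequality, shows that
\be
\lambda \le \frac{b}{v} + U_0 \qquad \mbox{if} \quad
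V \le \frac{b}{v}\,W + \frac{U_0}{r^2} \quad \mbox{in the core.}
\ee
Choosing $v = b_2$ and $W = 0$ in the core, one finds that an empty core gives
no condensate for $b \le (1-U_0)\,b_2$. Choosing $v$ close to $b_3$ and
$V = (b/v)W$ in the core, one finds that some core stabilizes the symmetric
vacuum whenever $b < (1-U_0)\,b_3$. Neither threshold in eq.~(\ref{main}) can
therefore be lowered by more than the factor $1 - U_0$, which is $0.90$ for
$\alpha_s = 0.08$.

A third choice is $W = v/\ell^2$ in the core, with
$\chi_v \propto J_1(\sqrt{v}\,r/\ell)/r$. The logarithmic derivatives match at
$r = \ell$ if
\be
\frac{J_2(\sqrt{v})}{J_1(\sqrt{v})}
= \frac{J_{\nu-1}(\nu\sqrt{v})}{J_\nu(\nu\sqrt{v})} ~.
\ee
As $v$ grows from zero, the left side starts at zero and diverges at $j_1^2$,
while the right side starts at infinity and vanishes at $b_2$. The smallest
root, $b_1$, lies below both points, so $\chi_v$ is positive. It follows that
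for $b \le (1-U_0)\,b_1$ there is no condensate for any core in which the
interaction saturates, $0 \le V \le V(\ell)$.

On these tori, $b/[\alpha_s (R/\ell)^\delta]$ equals $24/5$, $64/3$,
$240\pi/7$ and $192\pi$ for $\delta = 1,2,3,4$. The three criteria are as
follows, with the last three columns evaluated at $\alpha_s = 0.08$:
\begin{center}
\begin{tabular}{c|ccc|ccc}
 & & & & no condensate & condensate & instability \\
$\delta$ & $b_1$ & $b_2$ & $b_3$ & (saturated core) & (attractive core)
 & (any core) \\ \hline
1 & 2.7 & 3.67 & 6.59 & $R/\ell < 6.3$ & $R/\ell > 9.6$ & $R/\ell > 17.2$ \\
2 & 3.4 & 5.78 & 14.7 & $R/\ell < 1.33$ & $R/\ell > 1.85$ & $R/\ell > 2.94$ \\
3 & 3.8 & 7.84 & 25.6 & $R/\ell < 0.73$ & $R/\ell > 0.97$ & $R/\ell > 1.44$ \\
4 & 4.1 & 9.87 & 39.5 & $R/\ell < 0.52$ & $R/\ell > 0.68$ & $R/\ell > 0.96$
\end{tabular}
\end{center}
In every entry $\ell$ is well below the circumference $2\pi R$. For $S^1/Z_2$,
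the last two values of $1/\ell$ are $0.12$ and $0.22$ times the strong coupling
scale $2\pi/(\alpha_s R)$ of naive dimensional analysis \cite{nda}.

One may object that the KK gluons also make the coupling fall as a power of the
momentum \cite{ddg}, which is part of the reason for the negative conclusion of
ref.~\cite{fy}. To address this, I use the one-loop running of ref.~\cite{hty}
with only gluons in the bulk,
\be
\frac{1}{\alpha_s(K)} = \frac{1}{\alpha_s}
+ \frac{22-\delta}{4\pi\delta}\, N(K) ~, \qquad
N(K) = \frac{\Vol\, K^\delta}{(4\pi)^{\delta/2}\,\Gamma(1+\delta/2)} ~.
\label{running}
\ee
As in ref.~\cite{ghty}, the argument is the higher-dimensional gluon momentum,
$K^2 = k^2 + M_n^2$, where $k$ is now the momentum along the brane. Define
$\mu$ by $\alpha_s N(\mu) = 4\pi\delta/(22-\delta)$. Each KK propagator is then
replaced by
\be
\frac{1}{K^2\left[1 + (K/\mu)^\delta\right]}
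= \int_0^\infty dt\, m(t)\, e^{-tK^2} ~, \qquad
m(t) = -\sum_{j \ge 1}
\frac{\left[-(\mu^2 t)^{\delta/2}\right]^j}{\Gamma(1 + j\delta/2)} ~.
\ee
The only effect of the running is to replace $\Theta$ by $m\Theta$ in
eq.~(\ref{master}).

For $\delta \le 4$ one has $0 \le m \le 2$. Indeed, with
$\zeta = K^2/\mu^2$ and $\beta = \delta/4 \le 1$,
\be
\frac{1}{\zeta\,(1 + \zeta^{2\beta})}
= \int_0^\infty d\omega\,(1 - \cos\omega)\;
\zeta^{\beta-1} e^{-\omega\zeta^\beta} ~.
\ee
The function $\zeta^{\beta-1}e^{-\omega\zeta^\beta}$ is completely monotone, so
it is the Laplace transform of a positive measure, and its integral over
$\omega$ is $1/\zeta$. The bounds on $m$ follow from
$0 \le 1 - \cos\omega \le 2$. Thus $V \ge 0$ outside the core, $r^2V$ is
bounded there, and the analysis of the nonlinear equation applies unchanged.

Let $X(t) = (\mu^2t)^{\delta/2}/\Gamma(1+\delta/2)$. Then $m/X \to 1$ as
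$t \to 0$, and $X\Theta_0 = sN(\mu)$. Eq.~(\ref{lower}) and Fatou's lemma give
\be
\liminf_{r \to 0}\; r^2 V \;\ge\; U_* \equiv s\,U_0 N(\mu)
= \frac{16\, s\,\delta}{22 - \delta} ~,
\label{ustar}
\ee
where $V$ is the expression (\ref{master}) with $\Theta \to m\Theta$. If
$U_* > 1$, eq.~(\ref{interval}) shows that for small enough $\ell$ the
symmetric vacuum is unstable for every core, and that a condensate forms for
every attractive one. This is the case for $\delta = 2,3,4$ at any point, and
for $\delta = 1$ at an orbifold fixed point, where $s = 2$ and $U_* = 32/21$.
In particular, the orbifolds found to be sub-critical in ref.~\cite{fy} become
super-critical once the quark loop extends far enough above $M_1$. There is no
conflict with ref.~\cite{ai}, where the cutoff was fixed at $1/R$.

For $\delta = 1, 2$ the statement can be made quantitative, using
$m \ge X/(1+X)$. For $\delta = 2$ this is elementary, since $m = 1 - e^{-X}$.
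For $\delta = 1$, $m = 1 - E_{1/2}(-\mu\sqrt{t})$, and it follows from the bound
$E_\gamma(-y) \le [1 + y/\Gamma(1+\gamma)]^{-1}$ on the Mittag-Leffler
function, valid for $0 < \gamma < 1$ and $y \ge 0$ \cite{simon}. Hence
$m\Theta \ge sN(\mu)/(1+X)$. Jensen's inequality for the density $P$, with
eq.~(\ref{moments}), yields
\be
r^2V \ge \frac{U_*}{1 + 2\mu r/3} \quad (\delta = 1) ~, \qquad
r^2V \ge \frac{U_*}{1 + \mu^2r^2/2} \quad (\delta = 2) ~.
\ee
Take $\alpha_s = 0.08$ and an attractive core. On the square $T^2/Z_2$,
$U_* = 16/5$ and $\mu R = \sqrt{10}$, so $r^2V \ge 2$ for
$\mu^2r^2 \le 6/5$. The second condition in eq.~(\ref{interval}) then gives a
condensate for $R/\ell > 14$. On $S^1/Z_2$, $\mu R = 7.48$ and $r^2V \ge 4/3$
for $\mu r \le 3/14$, which gives a condensate for $R/\ell > 1400$. These two
values are sufficient, and I have not optimized them.

The one case with $\delta \le 4$ and $U_* < 1$ is $\delta = s = 1$, and on a
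smooth circle the mechanism does fail. The function
$E_{1/2}(-y) = (2/\sqrt{\pi})\int_0^\infty e^{-\omega^2 - 2\omega y}\,d\omega$
is positive and convex, so $m \le \min(1, X)$. With eq.~(\ref{upper}) this gives
$r^2V \le 16/21 + U_0 < 1$ for $\alpha_s = 0.08$. There is then no condensate
for any $\ell$, if the core is saturated.

The limits of these results should be kept in mind. Gluon exchange is strong at
the critical point, as it is in the NJL treatment. No small parameter controls
the non-ladder corrections or the dependence on the choice of gauge, and tree
unitarity may place the cutoff below the naive dimensional estimate
\cite{unitarity}. Eq.~(\ref{running}) is scheme dependent and omits kinetic
terms localized on the brane, which matters most for $\delta = 1$, where $U_*$
is closest to one. For repulsive cores I have shown the instability of the
symmetric vacuum, but have not constructed the broken one. Finally, the KK
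gluons are flavor blind, so the flavor structure of refs.~\cite{dob,seesaw} is
still needed to single out the top quark.

In conclusion, in the ladder approximation there is no minimum number of
compact dimensions for EWSB, and no preferred topology. For spaces of
non-negative Ricci curvature the single number $b$ of eq.~(\ref{b}) provides a
sufficient condition, which is optimal on tori to about ten percent. Above
$b_3$ no interaction at shorter distances can restore the symmetric vacuum.
Power-law running raises the cutoff that is needed, but at an orbifold fixed
point it does not prevent the condensation, even with one extra dimension.

\begin{thebibliography}{99}
\frenchspacing

\bibitem{dob} B.~A.~Dobrescu, Phys. Lett. {\bf B461} (1999) 99,
hep-ph/9812349.
\bibitem{seesaw} B.~A.~Dobrescu and C.~T.~Hill, Phys. Rev. Lett. {\bf 81}
(1998) 2634; R.~S.~Chivukula, B.~A.~Dobrescu, H.~Georgi and C.~T.~Hill,
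Phys. Rev. {\bf D59} (1999) 075003.
\bibitem{cdh} H.-C.~Cheng, B.~A.~Dobrescu and C.~T.~Hill, Nucl. Phys.
{\bf B589} (2000) 249, hep-ph/9912343.
\bibitem{afi} H.~Abe, K.~Fukazawa and T.~Inagaki, hep-ph/0107125.
\bibitem{ai} H.~Abe and T.~Inagaki, hep-ph/0206282.
\bibitem{fy} H.~Fukano and K.~Yamawaki, hep-ph/0508065.
\bibitem{acdh} N.~Arkani-Hamed, H.-C.~Cheng, B.~A.~Dobrescu and L.~J.~Hall,
Phys. Rev. {\bf D62} (2000) 096006.
\bibitem{hty} M.~Hashimoto, M.~Tanabashi and K.~Yamawaki, hep-ph/0010260;
hep-ph/0311165, eqs.~(16)--(18).
\bibitem{ghty} V.~P.~Gusynin, M.~Hashimoto, M.~Tanabashi and K.~Yamawaki,
hep-ph/0201106.
\bibitem{nonlocal} H.~Georgi, E.~H.~Simmons and A.~G.~Cohen, Phys. Lett.
{\bf B236} (1990) 183; T.~Kugo and M.~G.~Mitchard, Phys. Lett. {\bf B282}
(1992) 162.
\bibitem{ggm} E.~V.~Gorbar, V.~P.~Gusynin and V.~A.~Miransky, hep-ph/0105059.
\bibitem{gssw} V.~P.~Gusynin, A.~W.~Schreiber, T.~Sizer and A.~G.~Williams,
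hep-th/9811184.
\bibitem{ahjk} E.~Antonyan, J.~A.~Harvey, S.~Jensen and D.~Kutasov,
hep-th/0604017.
\bibitem{hill} C.~T.~Hill, arXiv:2310.14750; arXiv:2503.21518.
\bibitem{mn} T.~Maskawa and H.~Nakajima, Prog. Theor. Phys. {\bf 52} (1974)
1326; S.~Watanabe, arXiv:1208.5822.
\bibitem{roberts} A.~Roberts, arXiv:2601.11752.
\bibitem{cjt} J.~M.~Cornwall, R.~Jackiw and E.~Tomboulis, Phys. Rev. {\bf D10}
(1974) 2428.
\bibitem{cy} J.~Cheeger and S.-T.~Yau, Comm. Pure Appl. Math. {\bf 34} (1981)
465.
\bibitem{singular} W.~M.~Frank, D.~J.~Land and R.~M.~Spector, Rev. Mod. Phys.
{\bf 43} (1971) 36.
\bibitem{nda} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, hep-ph/9909248.
\bibitem{ddg} K.~R.~Dienes, E.~Dudas and T.~Gherghetta, Phys. Lett. {\bf B436}
(1998) 55; Nucl. Phys. {\bf B537} (1999) 47.
\bibitem{simon} T.~Simon, Electron. J. Probab. {\bf 19} (2014), no.~16.
\bibitem{unitarity} R.~S.~Chivukula, D.~A.~Dicus, H.-J.~He and S.~Nandi,
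hep-ph/0302263.

\end{thebibliography}
\end{document}
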